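# A Second-Moment Proof that PCTL Satisfiability and Validity Are Highly Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodil and Kučera proved that satisfiability for Probabilistic Computational Tree Logic (PCTL) is $\Sigma^1_1$-hard and finite satisfiability is $\Sigma^0_1$-hard, even when $\mathbf F$ and $\mathbf G$ are the only path connectives. We give a short proof of both statements. Our formula makes the runs of a model spell candidate solutions of a Post correspondence problem. It then requires that the two sides, read as decimal fractions, have mean squared difference zero. This takes only linear equations between reachability probabilities.

## 1 Introduction

A formula is *satisfiable* if it has a model, and *valid* if its negation has none. For the classical temporal logics, such as CTL, both properties are decidable, and a satisfiable formula always has a finite model. The logic PCTL [10] is a counterpart of CTL for Markov chains. Some of its formulae have only infinite models, so general and finite satisfiability are different problems. Both stayed open for about three decades, until Chodil and Kučera showed them undecidable [6, 7, 8]. This paper gives a simpler proof of the strongest of these results.

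**Related work.** Both problems are decidable for the qualitative fragment of PCTL [4], and there are decidability results for several quantitative fragments (see, e.g., [12]). An early preprint [5] claimed undecidability by identifying the models of a formula with the deterministic strategies in a Markov decision process. That identification fails, because two equally labelled successors of a state can make different choices.

Undecidability of finite satisfiability was established in [6], and $\Sigma^1_1$-hardness of general satisfiability in [7], for formulae with step-bounded connectives. In [8], both results were obtained for the $\mathbf F,\mathbf G$-fragment. The method is to simulate a two-counter machine whose counter values are vertices of a convex set in the plane. A geometric argument confines all relevant pairs of probabilities to this set. Further constructions implement increments and decrements, synchronize the two counters, and eliminate the until connective.

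**Our contribution.** We reprove the main theorem of [8] without representing counters. The new ingredient is Theorem 3, by which one linear equation in the initial state certifies that all runs are correct. Its proof is a contraction estimate followed by the fact that a random variable with zero second moment vanishes almost surely. All steps are handled by the same subformula, which is written directly with $\mathbf F$, and the intended model has a single branching rule. The only hardness results we import are two classical ones for counter machines.

Several other ingredients are borrowed. From [8] we take the storage of numbers as probabilities of permanent markers, the use of a cyclic index in place of the next-step connective, and the form of the recurrence condition. Reading Post words as fractions and testing their equality by a square is standard for probabilistic automata [14, 2]; see [15] for the history. Testing $x=y$ in PCTL by asking that $x+(1-y)$ be constant appears, together with Post's problem, in model checking of probabilistic pushdown automata [3]. The high undecidability of recurrent versions of Post's problem is also known [11, 9].

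## 2 Preliminaries

The components of $\mathbf v\in\mathbb R^5$ are $\mathbf v_1,\dots,\mathbf v_5$, and $\|\mathbf v\|=\max_k|\mathbf v_k|$. Hardness refers to computable many-one reductions.

### 2.1 The Logic PCTL

A *Markov chain* consists of a finite or countable set of states, a stochastic matrix over this set, and a valuation assigning a set of atomic propositions to each state. *Paths* and *runs* are, respectively, finite and infinite sequences of states in which every step has positive probability. We write $\mathbb P_s$ and $\mathbb E_s$ for the usual probability measure and expectation on the runs starting in $s$.

We need only the following part of the $\mathbf F,\mathbf G$-fragment, where $a$ is an atomic proposition and $r\in[0,1]$ is rational:
$$\varphi ::= a \mid \neg\varphi \mid \varphi\wedge\varphi \mid \mathbf F_{=r}\,\varphi .$$
Let $\mathbf F\varphi$ be the event that some state of the run, possibly the first, satisfies $\varphi$. Then $s\models\mathbf F_{=r}\varphi$ iff $\mathbb P_s(\mathbf F\varphi)=r$. We put $\mathbf F_{>0}\varphi\equiv\neg\mathbf F_{=0}\varphi$ and $\mathbf G_{=1}\varphi\equiv\mathbf F_{=0}\neg\varphi$. Thus $\mathbf F_{>0}\varphi$ says that some reachable state satisfies $\varphi$, and $\mathbf G_{=1}\varphi$ says that all reachable states do.

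A formula is *(finitely) satisfiable* if it holds in a state of some (finite) Markov chain.

### 2.2 Recurrent Post Systems

A *Post system* is a tuple $\mathcal P=(\Gamma,g,h,\iota,R)$, where $\Gamma$ is a finite alphabet, $g,h:\Gamma\to\{1,2\}^+$ assign non-empty words to letters, $\iota\in\Gamma$, and $R\subseteq\Gamma$. The maps $g,h$ extend to finite and infinite words by concatenation.

An infinite word $w\in\Gamma^\omega$ is *matching* if $g(w)=h(w)$. A *solution* of $\mathcal P$ is a matching word that starts with $\iota$ and has infinitely many occurrences of letters of $R$.

**Proposition 1.**

(a) *The problem of whether a given Post system has a solution is $\Sigma^1_1$-hard.*

(b) *From a deterministic two-counter machine one can compute a Post system that has an ultimately periodic solution if the machine halts, and no solution otherwise.*

The proof is the textbook encoding of computations by pairs of words. It is given in the Appendix.

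## 3 Simulating Post Systems by PCTL

Fix a Post system $\mathcal P=(\Gamma,g,h,\iota,R)$. We construct a formula $\varphi_{\mathcal P}$ such that

- if $\varphi_{\mathcal P}$ has a model, then $\mathcal P$ has a solution;
- every solution yields a model, which is finite when the solution is ultimately periodic.

The main difficulty, isolated in [8], is that a formula can relate a number stored in a state only to an *average* of the numbers stored in its successors. The individual successors may deviate from this average.

We allow such deviations. Each state carries a letter, so a model generates a random word $W$. Let $X$ and $Y$ be the numbers with decimal expansions $0.g(W)$ and $0.h(W)$. The condition $\mathbb E X=\mathbb E Y$ is too weak, because errors can cancel. They cannot cancel in
$$\mathbb E X^2-2\,\mathbb E XY+\mathbb E Y^2=0 .$$
Moreover, prefixing a letter to $W$ changes the vector $(X,Y,X^2,XY,Y^2)$ by an affine map, and affine maps commute with averaging. Hence constraints on averages suffice to determine the five expectations.

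Section 4 makes this precise, and Section 5 expresses the constraints in PCTL.

## 4 Representing Infinite Words by Points in $(0,1)^5$

For $w\in\Gamma^\omega$, let $x(w)=0.g(w)$ and $y(w)=0.h(w)$, read in base ten. Define
$$\mathbf m(w)=\big(x(w),\ y(w),\ x(w)^2,\ x(w)y(w),\ y(w)^2\big),\qquad \Delta(\mathbf v)=\mathbf v_3-2\mathbf v_4+\mathbf v_5 .$$
For $\sigma\in\Gamma$, take the rational numbers $a=0.g(\sigma)$, $b=10^{-|g(\sigma)|}$, $c=0.h(\sigma)$, $d=10^{-|h(\sigma)|}$, and define the affine map
$$L_\sigma(\mathbf v)=\begin{pmatrix} a+b\,\mathbf v_1\\ c+d\,\mathbf v_2\\ a^2+2ab\,\mathbf v_1+b^2\,\mathbf v_3\\ ac+bc\,\mathbf v_1+ad\,\mathbf v_2+bd\,\mathbf v_4\\ c^2+2cd\,\mathbf v_2+d^2\,\mathbf v_5\end{pmatrix}.$$

**Lemma 2.** *For all $w,w'\in\Gamma^\omega$, $\sigma\in\Gamma$, and $\mathbf u,\mathbf v\in\mathbb R^5$:*

(a) *$\Delta(\mathbf m(w))\ge0$, with equality iff $w$ is matching;*

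(b) *$\mathbf m(\sigma w)=L_\sigma(\mathbf m(w))$;*

(c) *$\|L_\sigma(\mathbf u)-L_\sigma(\mathbf v)\|\le\frac3{10}\|\mathbf u-\mathbf v\|$;*

(d) *$2\,\mathbf m(w)-\frac12\mathbf m(w')\in[0,1]^5$.*

*Proof.* (a) We have $\Delta(\mathbf m(w))=(x(w)-y(w))^2$, and distinct expansions with digits in $\{1,2\}$ denote distinct numbers.

(b) Multiply out $x(\sigma w)=a+b\,x(w)$ and $y(\sigma w)=c+d\,y(w)$.

(c) Since $0\le a,c\le1$ and $0\le b,d\le\frac1{10}$, the coefficients of $\mathbf v$ in each row are non-negative and sum to at most $\frac3{10}$.

(d) The first two components of $\mathbf m$ always lie in $[\frac19,\frac29]$, and the other three in $[\frac1{81},\frac4{81}]$. Hence $0\le\frac12\mathbf m(w')_k\le2\,\mathbf m(w)_k\le1$ for every $k$. ∎

**Theorem 3.** *Let $Q$ be a stochastic matrix over a finite or countable set $T$. Suppose that each $s\in T$ has a letter $\sigma_s\in\Gamma$ and a vector $\boldsymbol\gamma[s]\in[0,1]^5$ such that*
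$$\boldsymbol\gamma[s]=L_{\sigma_s}\Big(\sum_{t\in T}Q(s,t)\,\boldsymbol\gamma[t]\Big).\tag{1}$$
*If $\Delta(\boldsymbol\gamma[s_0])=0$, then the word $\sigma_{s_0}\sigma_{s_1}\cdots$ is matching for every run $s_0,s_1,\dots$ of $Q$ starting in $s_0$.*

*Proof.* Let $W$ be the word spelled by a random run of $Q$, and put $\mathbf e[s]=\mathbb E_s\,\mathbf m(W)$. This is well defined because $\mathbf m$ is bounded and continuous. By the Markov property, Lemma 2(b), and the affinity of $L_{\sigma_s}$,
$$\mathbf e[s]=\sum_t Q(s,t)\,\mathbb E_t\,\mathbf m(\sigma_sW)=L_{\sigma_s}\Big(\sum_t Q(s,t)\,\mathbf e[t]\Big).$$
Let $D=\sup_s\|\boldsymbol\gamma[s]-\mathbf e[s]\|\le1$. Subtracting the last equation from (1) and using Lemma 2(c) gives $D\le\frac3{10}D$. Thus $\boldsymbol\gamma=\mathbf e$. Since $\Delta$ is linear,
$$\mathbb E_{s_0}\,\Delta(\mathbf m(W))=\Delta(\boldsymbol\gamma[s_0])=0 .$$
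By Lemma 2(a), almost every run from $s_0$ spells a matching word.

Suppose that some run from $s_0$ spells a word $w$ such that $g(w)$ and $h(w)$ differ in the $n$-th digit. This digit of each image is determined by the first $n$ letters of $w$. So all runs with the same first $n$ states spell non-matching words. These runs have positive probability, a contradiction. ∎

## 5 Constructing the Formula $\varphi_{\mathcal P}$

The formula has four parts:
$$\varphi_{\mathcal P}\ \equiv\ \mathit{Struct}\wedge\mathit{Init}\wedge\mathit{Sim}\wedge\mathit{Rec}.$$
The first makes linear equations expressible. The next two state the hypotheses of Theorem 3, and the last keeps the letters of $R$ reachable.

### 5.1 Defining the basic structure of a model

Let $N\ge1$ be an integer, to be fixed in Section 5.3. A *label* consists of

- a *letter* in $\Gamma$ and a *parity* in $\{0,1\}$, together called the *type*;
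- a *mode*, which is either *live* or *stopped*;
- five *coins* with values in $\{0,1\}$, and a *die* with a value in $\{1,\dots,N\}$.

Fix a sufficiently large finite set of atomic propositions and a surjection from its subsets onto the labels. Then each state of each Markov chain has exactly one label, and each property of labels is defined by a propositional formula.

The formulae $\mathit{at}_\sigma$, $\mathit{par}_p$, $\mathit{live}$, $\mathit{stop}$, and $\mathit{die}_i$ specify the letter, parity, mode, and die. The formula $\mathit{coin}_k$ says that the $k$-th coin is $1$. A label $\lambda$ also stands for the formula "the label is $\lambda$".

Let $\mathcal E$ consist of the ten formulae $\mathit{par}_p\wedge\mathit{coin}_k$ and their negations. We put
$$\begin{aligned}
\mathit{Struct}&\equiv\mathbf G_{=1}\big(\mathit{Freeze}\wedge(\mathit{live}\Rightarrow\mathit{Fair})\big),\\
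\mathit{Freeze}&\equiv\bigwedge_{\lambda\text{ stopped}}(\lambda\Rightarrow\mathbf G_{=1}\lambda),\\
\mathit{Fair}&\equiv\bigwedge_{\beta\in\mathcal E}\ \bigwedge_{i=1}^N\ \mathbf F_{=1/N}\Big(\mathit{stop}\wedge\big((\mathit{die}_i\wedge\beta)\vee(\mathit{die}_1\wedge\neg\beta)\big)\Big).
\end{aligned}$$

### 5.2 Encoding linear equations

For a state $s$ and a propositional formula $\beta$, let
$$\mu_s(\beta)=\mathbb P_s\big(\mathbf F(\mathit{stop}\wedge\beta)\big).$$
Consider a linear equation $E$ in the ten unknowns $\mu(\mathit{par}_p\wedge\mathit{coin}_k)$, with rational coefficients and a rational constant term. Move the unknowns to the left, clear the denominators, write integer multiples as repeated summands, and replace each summand $-\mu(\beta)$ by $\mu(\neg\beta)-1$. This gives the *normal form*
$$\mu(\beta_1)+\dots+\mu(\beta_n)=r,\qquad \beta_1,\dots,\beta_n\in\mathcal E,\quad r\in\mathbb Z,$$
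which does not depend on $N$. Provided that $N\ge n$, we define
$$[\![E]\!]\ \equiv\ \mathbf F_{=r/N}\Big(\mathit{stop}\wedge\bigvee_{i=1}^n(\mathit{die}_i\wedge\beta_i)\Big).$$
If $r/N\notin[0,1]$, we put $[\![E]\!]\equiv\mathit{false}$ instead.

**Lemma 4.** *Let $s$ be a live state reachable from a state satisfying $\mathit{Struct}$. Then $s\models[\![E]\!]$ iff $\mu_s$ satisfies $E$.*

*Proof.* By $\mathit{Freeze}$, all stopped states on a run from $s$ have the same label. Hence $\mu_s$ is additive on mutually exclusive properties of labels. For $\beta\in\mathcal E$, the formula $\mathit{Fair}$ now gives
$$\mu_s(\mathit{die}_i\wedge\beta)+\mu_s(\mathit{die}_1\wedge\neg\beta)=1/N\qquad(1\le i\le N).\tag{2}$$
So $\mu_s(\mathit{die}_i\wedge\beta)$ does not depend on $i$, and therefore equals $\mu_s(\beta)/N$. The same holds for $\neg\beta$, and (2) becomes $\mu_s(\beta)+\mu_s(\neg\beta)=1$. Thus $\mu_s$ satisfies $E$ iff it satisfies the normal form of $E$.

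The disjuncts in $[\![E]\!]$ are mutually exclusive, so the probability tested there is $\frac1N\sum_{i=1}^n\mu_s(\beta_i)$. This number lies in $[0,1]$, and it equals $r/N$ exactly when the normal form holds. ∎

For an equation between vectors, $[\![\cdot]\!]$ denotes the conjunction over the components.

### 5.3 The subformulae *Init*, *Sim*, and *Rec*

For $p\in\{0,1\}$, let $\mathbf z^p$ be the vector of unknowns $\big(\mu(\mathit{par}_p\wedge\mathit{coin}_k)\big)_{k=1}^5$, and let $\mathbf z^p[s]$ be its value under $\mu_s$. We put
$$\begin{aligned}
\mathit{Init}&\equiv\mathit{live}\wedge\mathit{at}_\iota\wedge\mathit{par}_0\wedge[\![\Delta(\mathbf z^0)=0]\!],\\
\mathit{Sim}&\equiv\mathbf G_{=1}\bigwedge_{\sigma\in\Gamma,\ p\in\{0,1\}}\big((\mathit{live}\wedge\mathit{at}_\sigma\wedge\mathit{par}_p)\Rightarrow\mathit{Step}_{\sigma,p}\big),\\
\mathit{Step}_{\sigma,p}&\equiv\mathbf F_{=1/2}\neg(\mathit{at}_\sigma\wedge\mathit{par}_p)\ \wedge\ \mathbf F_{=1/2}(\mathit{live}\wedge\mathit{par}_{1-p})\ \wedge\ [\![\mathbf z^p=L_\sigma(2\mathbf z^{1-p})]\!],\\
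\mathit{Rec}&\equiv\mathbf G_{=1}\Big(\mathit{live}\Rightarrow\mathbf F_{>0}\bigvee_{\sigma\in R}\mathit{at}_\sigma\Big).
\end{aligned}$$
These formulae involve finitely many equations, none of which depends on $N$. Let $N$ be the largest number of summands in their normal forms. The formula $\varphi_{\mathcal P}$ is now fully defined, and it is computable from $\mathcal P$.

### 5.4 Justifying the correctness of $\varphi_{\mathcal P}$

**Proposition 5.** *If $\varphi_{\mathcal P}$ is satisfiable, then $\mathcal P$ has a solution.*

*Proof.* Let $s_0\models\varphi_{\mathcal P}$, and let $T$ be the set of live states reachable from $s_0$. For $s\in T$ with parity $p$, let $\sigma_s$ be the letter of $s$ and put $\boldsymbol\gamma[s]=\mathbf z^p[s]$. We apply Theorem 3 to the chain observed only when its type changes.

Fix $s\in T$ with parity $p$. For each state $t$, let $Q(s,t)$ be twice the probability that a run from $s$ changes its type and its first state of a different type is $t$. The first conjunct of $\mathit{Step}$ gives $\sum_tQ(s,t)=1$. A propositional formula $\beta$ that implies $\mathit{par}_{1-p}$ cannot hold before the type changes. For every such $\beta$, the strong Markov property therefore yields
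$$2\,\mathbb P_s(\mathbf F\beta)=\sum_tQ(s,t)\,\mathbb P_t(\mathbf F\beta).\tag{3}$$

First take $\beta\equiv\mathit{live}\wedge\mathit{par}_{1-p}$. By the second conjunct of $\mathit{Step}$, the left side of (3) is $1$. Hence $\mathbb P_t(\mathbf F\beta)=1$ whenever $Q(s,t)>0$. Such a state $t$ is live, since by $\mathit{Freeze}$ a stopped state cannot reach a live one. Its parity is $1-p$, since otherwise $\mathit{Step}$ in $t$ would give $\mathbb P_t(\mathbf F\beta)=\frac12$. So $Q$ is a stochastic matrix over $T$, and each of its steps flips the parity.

Next take $\beta\equiv\mathit{stop}\wedge\mathit{par}_{1-p}\wedge\mathit{coin}_k$ for $k=1,\dots,5$. Then (3) reads
$$2\,\mathbf z^{1-p}[s]=\sum_tQ(s,t)\,\mathbf z^{1-p}[t]=\sum_tQ(s,t)\,\boldsymbol\gamma[t].$$
By Lemma 4, the third conjunct of $\mathit{Step}$ now gives (1), and $\mathit{Init}$ gives $\Delta(\boldsymbol\gamma[s_0])=0$. By Theorem 3, every run of $Q$ from $s_0$ spells a matching word. This word starts with $\iota$.

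It remains to find one such run with infinitely many letters of $R$. From each $s\in T$, the formula $\mathit{Rec}$ provides a path of the original chain to a state whose letter is in $R$. Split this path into maximal segments of constant type, and keep only the first state of each segment. The result is a path of $Q$ from $s$ to a state whose letter is in $R$. Starting in $s_0$ and alternating such paths with single steps of $Q$, we obtain the required run. ∎

**Proposition 6.** *If $\mathcal P$ has a solution $w$, then $\varphi_{\mathcal P}$ is satisfiable. If $w$ is ultimately periodic, then $\varphi_{\mathcal P}$ is finitely satisfiable.*

*Proof.* For an infinite word $u$, let $u^{(n)}$ be $u$ without its first $n$ letters. Put
$$\boldsymbol\theta(u)=2\,\mathbf m(u)-\tfrac12\mathbf m(u^{(2)}),$$
which lies in $[0,1]^5$ by Lemma 2(d).

The model has one absorbing state for each stopped label. It also has a live state $(u,p)$ for each suffix $u\in\Gamma^\omega$ of $w$ and each $p\in\{0,1\}$. The letter of $(u,p)$ is the first letter of $u$, its parity is $p$, and its coins and die are arbitrary. From $(u,p)$, the chain moves

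- with probability $\frac12$ to $(u^{(1)},1-p)$;
- with probability $\frac12$ to a random stopped state of the same type as $(u,p)$. The die and the five coins are chosen independently. The die is uniform, and the $k$-th coin is $1$ with probability $\boldsymbol\theta(u)_k$.

An ultimately periodic word has finitely many distinct suffixes, so in that case the chain is finite. We check that $(w,0)\models\varphi_{\mathcal P}$.

The formula $\mathit{Freeze}$ holds everywhere because stopped states are absorbing. A run from a live state $s$ stops almost surely, and its final die is uniform and independent of its final parity and coins. So each probability tested in $\mathit{Fair}$ is $\frac1N\mu_s(\beta)+\frac1N\mu_s(\neg\beta)=\frac1N$. Thus $\mathit{Struct}$ holds and Lemma 4 applies.

The first two conjuncts of $\mathit{Step}$ are immediate from the transition rule. The formula $\mathit{Rec}$ holds because every suffix of $w$ contains a letter of $R$.

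Only the linear equations remain. A run from $(u,p)$ stops with parity $p$ iff it stops after an even number of moves between live states. Therefore
$$\mathbf z^p[(u,p)]=\sum_{n\ge0}4^{-n}\cdot\tfrac12\,\boldsymbol\theta(u^{(2n)})=\sum_{n\ge0}\Big(4^{-n}\,\mathbf m(u^{(2n)})-4^{-(n+1)}\,\mathbf m(u^{(2n+2)})\Big)=\mathbf m(u).$$
To stop with parity $1-p$, the run must first move to $(u^{(1)},1-p)$. Hence
$$2\,\mathbf z^{1-p}[(u,p)]=\mathbf z^{1-p}[(u^{(1)},1-p)]=\mathbf m(u^{(1)}).$$
The equation in $\mathit{Step}$ is thus Lemma 2(b). Finally, $w$ starts with $\iota$ and is matching, so $(w,0)\models\mathit{Init}$ by Lemma 2(a). ∎

## 6 The Undecidability Results

**Theorem 7** (Chodil and Kučera [8])**.** *For the $\mathbf F,\mathbf G$-fragment of PCTL, satisfiability is $\Sigma^1_1$-hard and finite satisfiability is $\Sigma^0_1$-hard.*

*Proof.* By Propositions 5 and 6, $\varphi_{\mathcal P}$ is satisfiable iff $\mathcal P$ has a solution. The first claim follows from Proposition 1(a).

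Now let $\mathcal P$ be obtained from a deterministic machine by Proposition 1(b). If the machine halts, then $\varphi_{\mathcal P}$ has a finite model by Proposition 6. Otherwise it has no model at all, by Proposition 5. Since halting is $\Sigma^0_1$-hard, the second claim follows. ∎

By negation, validity for this fragment is $\Pi^1_1$-hard and finite validity is $\Pi^0_1$-hard. Neither set of formulae is recursively enumerable, so neither has a sound and complete effective proof system.

## 7 Conclusions

The undecidability of PCTL satisfiability follows from two facts. Reachability formulae can express linear equations between probabilities, and such equations can force a second moment to vanish. The proof uses little of the logic: $\varphi_{\mathcal P}$ is equivalent to a formula $\psi_1\wedge\mathbf G_{=1}\psi_2$, where $\psi_1,\psi_2$ are Boolean combinations of atomic propositions and formulae $\mathbf F_{=r}\beta$ with $\beta$ propositional. It does rely on exact equalities, and so it does not address variants of PCTL that test probabilities only up to a tolerance.

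## Appendix: A Proof of Proposition 1

A *two-counter machine* has finitely many control states, including an initial state $q_0$ and a distinguished state $f$. It has finitely many rules $(q,\mathit{op},q')$, where $\mathit{op}$ is $\mathit{inc}_j$, $\mathit{dec}_j$, or $\mathit{zero}_j$ for some $j\in\{1,2\}$. These operations respectively increment counter $j$, decrement it provided it is positive, and check that it is zero. Computations start in the configuration $(q_0,0,0)$. We use two classical facts.

- Whether a non-deterministic machine has an infinite computation visiting $f$ infinitely often is $\Sigma^1_1$-hard [11, 1].
- Whether a deterministic machine with no rule leaving $f$ *halts*, that is, reaches $f$, is $\Sigma^0_1$-hard [13].

Write a configuration $(q,m,n)$ as the word ${\triangleright}\,a^m\,q\,a^n\,{\triangleleft}$. The letters of $\Gamma$ are the following pairs of words, and $g,h$ are the two projections:

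- the initial pair $\iota=(\#,\ \#\,{\triangleright}\,q_0\,{\triangleleft})$;
- the copying pairs $(a,a)$, $({\triangleright},{\triangleright})$, and $({\triangleleft},{\triangleleft})$;
- for each rule $(q,\mathit{op},q')$, the pair given by the table.

| | $\mathit{inc}_j$ | $\mathit{dec}_j$ | $\mathit{zero}_j$ |
|---|---|---|---|
| $j=1$ | $(q,\ aq')$ | $(aq,\ q')$ | $({\triangleright}q,\ {\triangleright}q')$ |
| $j=2$ | $(q,\ q'a)$ | $(qa,\ q')$ | $(q{\triangleleft},\ q'{\triangleleft})$ |

Let $R$ consist of the pairs of the rules leaving $f$. To obtain words over $\{1,2\}$, replace the symbols by distinct blocks of equal length. This does not change which words are matching, so we argue with the original symbols.

If $C$ is a configuration and $g(u)=C$, then $u$ consists of exactly one rule pair and some copying pairs. By the table, the words $h(u)$ with $g(u)=C$ are precisely the successors of $C$. Furthermore, such a word $u$ contains a letter of $R$ iff the control state of $C$ is $f$.

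Given an infinite computation $C_0,C_1,\dots$, choose words $u_n$, each depending only on $(C_n,C_{n+1})$, such that $g(u_n)=C_n$ and $h(u_n)=C_{n+1}$. Then $w=\iota u_0u_1\cdots$ satisfies
$$g(w)=\#C_0C_1\cdots=h(w).$$
If the computation is ultimately periodic, so is $w$.

Conversely, let $w=\iota w_0$ be matching. Then $g(w_0)=C_0\,h(w_0)$, where $C_0$ is the initial configuration. Suppose inductively that $g(w_n)=C_n\,h(w_n)$ for a configuration $C_n$. The word $C_n$ ends with ${\triangleleft}$, and this symbol can occur in a word $g(\sigma)$ only in the last position. Hence $w_n=u_nw_{n+1}$ with $g(u_n)=C_n$. The word $C_{n+1}=h(u_n)$ is a successor of $C_n$, and cancelling $C_n$ gives $g(w_{n+1})=C_{n+1}\,h(w_{n+1})$. So $w=\iota u_0u_1\cdots$ encodes an infinite computation.

In both directions, $w$ has infinitely many occurrences of letters of $R$ iff the computation visits $f$ infinitely often. This proves (a).

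For (b), first add a fresh control state $f'$ and the rules $(f,\mathit{inc}_1,f')$ and $(f',\mathit{dec}_1,f)$. If the original machine halts, the new one has an ultimately periodic computation visiting $f$ infinitely often. Otherwise no computation visits $f$. The construction above then gives the required Post system. ∎
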